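\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathds{1}}
\newcommand{\ex}{\mathds{E}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rf}[1]{^{\overline{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Yamazato's theorem for derivatives of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A density function is bell-shaped up to order $n$ if its $m$th derivative changes sign $m$ times for $m = 0, 1, \ldots, n$. Order $1$ means unimodality. By Yamazato's theorem, an infinitely divisible distribution with Lévy measure $k(x) |x|^{-1} dx$ is unimodal if $k$ is monotone on both half-lines. By a theorem of Kwaśnicki, it is bell-shaped up to every order if $k$ is completely monotone. We prove that for every $n$, if $k$ is $n$-monotone, then the distribution is bell-shaped up to order $n$. Conversely, $n$-monotonicity is necessary if this shape is to persist under convolution powers and convolution with gamma distributions. The same results hold for distributions on the integers. In particular, $n$ times self-decomposable distributions are bell-shaped up to order $n$, and this order is optimal.
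\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We call a nonnegative function $f$ of class $C^n$ \emph{bell-shaped up to order $n$} if it vanishes at $\pm\infty$ and $f^{(m)}$ changes sign exactly $m$ times for $m = 0, 1, \ldots, n$. For $n = 1$ this is unimodality. For $n = 2$ we require in addition that $f$ is convex, then concave, then convex. If the condition holds for all $n$, then $f$ is \emph{bell-shaped}. For sequences indexed by $\Z$ we use the same terms, with iterated differences in place of derivatives. Finally, a distribution on $\R$ is \emph{weakly bell-shaped up to order $n$} if its convolution with every nondegenerate normal distribution has a density which is bell-shaped up to order $n$. The word `weakly' can be dropped whenever the distribution itself has a $C^n$ density.

An infinitely divisible distribution is usually known only through its Lévy measure, and it is an old problem to read the shape of the density from that measure. Suppose that the Lévy measure is $k(x) |x|^{-1} dx$. The distribution is \emph{self-decomposable} if and only if $k(x)$ and $k(-x)$ are nonincreasing in $x > 0$. Unimodality of these distributions was asserted in the Russian edition of the book by Gnedenko and Kolmogorov, but the argument relied on a false lemma; see Chung's appendix to~\cite{gk}. The one-sided case was settled by Wolfe~\cite{wolfe71} in 1971, and the general case by Yamazato~\cite{yamazato} in 1978. Steutel and van Harn~\cite{sv} proved an analogue for distributions on the nonnegative integers.

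The corresponding question about all derivatives has a similar history. Gawronski~\cite{gawronski} claimed that stable densities are bell-shaped, but his proof contained an error. Simon~\cite{simon} proved the claim in the one-sided case. Kwaśnicki~\cite{kwasnicki} then showed that the distribution is weakly bell-shaped whenever $k(x)$ and $k(-x)$ are completely monotone, which covers all stable distributions. Bell-shaped functions were subsequently characterised by Kwaśnicki and Simon~\cite{ks}, and bell-shaped sequences by Kwaśnicki and Wszoła~\cite{kw,kw2}.

These characterisations show that the bell-shape is very restrictive: it forces the Lévy density to be completely monotone on each half-line. They give no information about, say, the inflection points of a distribution with bounded jumps. Simon conjectured in~\cite{simon} that, roughly speaking, self-decomposability suffices to control all derivatives in the one-sided case, but this was disproved in Section~6 of~\cite{kwasnicki}. The purpose of this article is to prove a theorem for each finite order, which has the theorems of Yamazato and Kwaśnicki as its two ends.

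A function $k$ on $(0, \infty)$ is \emph{$n$-monotone} if $(-1)^m k^{(m)} \ge 0$ in the sense of distributions for $m = 0, 1, \ldots, n$. Thus, $1$-monotone means nonnegative and nonincreasing, and $2$-monotone means additionally convex. We write $\mu^{*t}$ for the convolution powers of $\mu$.

\begin{theorem}\label{thm:main}
Let $n \ge 1$. For an infinitely divisible distribution $\mu$ on $\R$, with arbitrary Gaussian part and drift, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{thm:main:a} the Lévy measure of $\mu$ is $k(x) |x|^{-1} dx$, where $k(x)$ and $k(-x)$ are $n$-monotone functions of $x > 0$;
\item\label{thm:main:b} $\mu^{*t} * \gamma$ is weakly bell-shaped up to order $n$ whenever $t > 0$ and $\gamma$ is a gamma distribution or the mirror image of one.
\end{enumerate}
If these conditions hold, then $\mu$ itself is weakly bell-shaped up to order $n$.
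\end{theorem}

We deduce the direct half of this result from its counterpart for sequences. By an infinitely divisible distribution on $\Z$ we mean a compound Poisson distribution with integer jumps, and we identify it with its probability mass function. A sequence $k(i)$, $i \ge 1$, is \emph{$n$-monotone} if $(-\Delta)^m k(i) \ge 0$ for $i \ge 1$ and $m = 0, 1, \ldots, n$, where $\Delta k(i) = k(i + 1) - k(i)$.

\begin{theorem}\label{thm:lattice}
Let $n \ge 1$. For an infinitely divisible distribution $a$ on $\Z$ with Lévy measure $\nu(i) = k(i) / |i|$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{thm:lattice:a} the sequences $k(i)$ and $k(-i)$, $i \ge 1$, are $n$-monotone;
\item\label{thm:lattice:b} $a^{*t} * b$ is bell-shaped up to order $n$ whenever $t > 0$ and $b$ is a negative binomial distribution or the mirror image of one.
\end{enumerate}
If these conditions hold, then $a$ itself is bell-shaped up to order $n$.
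\end{theorem}

Theorem~\ref{thm:main} gives a geometric meaning to the nested classes of limit laws introduced by Urbanik~\cite{urbanik}; see also~\cite{sato80}. Self-decomposable distributions are called once self-decomposable. For $n \ge 2$, the law of $X$ is \emph{$n$ times self-decomposable} if for every $c \in (0, 1)$ it is also the law of $c X + Y_c$, where $Y_c$ is independent of $X$ and $n - 1$ times self-decomposable.

\begin{corollary}\label{cor:urbanik}
Every $n$ times self-decomposable distribution is weakly bell-shaped up to order $n$. For each $n$, some of them are not weakly bell-shaped up to order $n + 1$.
\end{corollary}

The passage from one-sided to two-sided distributions does not use any assumption on $k$, and so we state it separately. For $n = 1$, results of this kind are due to Watanabe~\cite{watanabe}.

\begin{theorem}\label{thm:diff}
Let $\mu_+$ and $\mu_-$ be infinitely divisible distributions concentrated on $[0, \infty)$ and $(-\infty, 0]$, respectively. If $\mu_+^{*t}$ and $\mu_-^{*t}$ are weakly bell-shaped up to order $n$ for all $t \in (0, 1]$, then so is $\mu_+ * \mu_-$. The same is true for infinitely divisible distributions on $\Z$ and sequences which are bell-shaped up to order $n$.
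\end{theorem}

\begin{remark}
The distributions in Theorem~\ref{thm:main}\ref{thm:main:a} form a class which is closed under convolutions and convolution powers, and which contains gamma distributions and their mirror images. The theorem says that this is the largest such class whose members are all weakly bell-shaped up to order $n$. In this sense it is a finite-order analogue of Corollary~1.5 in~\cite{ks}, which describes random walks that are bell-shaped at every step. To our knowledge, the direct implication is new for every $n \ge 2$, and the converse is new also for $n = 1$, where it characterises self-decomposability in terms of unimodality.
\end{remark}

\begin{remark}
The proofs of the bell-shape in~\cite{js,kwasnicki,poisson,kw,kw2,simon} split off a Pólya frequency factor, which is found from the holomorphic extension of the Fourier transform. Under our assumptions there need be no such extension, and we argue differently. We deform the Lévy measure and show that an extra pair of sign changes cannot appear along the way.

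The main tool is Lemma~\ref{lem:key}. It says that if a sequence has no extra sign changes so far, then $n - 1$ backward summations of its $n$th difference, started at any point, leave at most one sign change. An $n$-monotone sequence $k$ acts on the $n$th difference only through these sums, and this fixes the direction in which a vanishing term moves. We do not use the theorems of Yamazato and Kwaśnicki, so we obtain new proofs of both. In particular, the bell-shape of stable densities follows without any complex analysis.
\end{remark}

Section~\ref{sec:pre} collects notation and elementary facts, and Section~\ref{sec:key} contains the lemma on iterated sums. One-sided and two-sided sequences are treated in Sections~\ref{sec:one} and~\ref{sec:two}. In Section~\ref{sec:line} we pass to the real line, and in Section~\ref{sec:converse} we prove the converse implications. Corollary~\ref{cor:urbanik} and examples are discussed in Section~\ref{sec:examples}.

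\section{Preliminaries}
\label{sec:pre}

\subsection{Sequences}

For sequences indexed by $\Z$ it is convenient to use the backward difference $\nabla a(j) = a(j) - a(j - 1)$. Since $\nabla^m a(j) = \Delta^m a(j - m)$, this does not affect the number of sign changes. We write $x\rf{m} = x (x + 1) \cdots (x + m - 1)$, with $x\rf{0} = 1$. For real $\alpha$ we denote by $e_\alpha(l)$ the coefficient of $z^l$ in $(1 - z)^{-\alpha}$, so that $e_\alpha(l) = \alpha\rf{l} / l!$ for $l \ge 0$ and $e_\alpha(l) = 0$ for $l < 0$. Then $e_0$ is the unit mass at $0$, $\nabla e_\alpha = e_{\alpha - 1}$, and $e_m(l) = (l + 1)\rf{m - 1} / (m - 1)!$ for integers $m \ge 1$ and $l \ge 0$.

The number of sign changes of a sequence or a function $u$, with zero values discarded, is denoted by $S(u)$. If $u$ is not identically zero and $S(u)$ is finite, then the nonzero terms of $u$ form $S(u) + 1$ consecutive \emph{blocks} of constant sign. We use three standard facts, for which we refer to~\cite{karlin}. The inequality $S(u) \le n$ is preserved by pointwise limits. The sequence of partial sums of $u(1), u(2), \ldots$ changes sign at most $S(u)$ times. Convolution of a bounded sequence with a Poisson distribution, or with its mirror image, does not increase the number of sign changes.

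\subsection{Multiply monotone sequences}

If $\rho(i)$, $i \ge 1$, is $m$-monotone and converges to zero, then $m$ summations of nonnegative terms give
\begin{equation}\label{eq:mono}
 \rho(i) = \sum_{q = 1}^\infty e_m(q - i) \, (-\Delta)^m \rho(q) .
\end{equation}
Conversely, $i \mapsto e_m(q - i)$ is $m$-monotone for every $q \ge 1$.

\subsection{Turning points}

An index $i$ is a \emph{turning point} of a sequence $u$ if $u(i) \ne 0$ and the next nonzero term of $u$ exists and has the opposite sign. Given a sequence $a$ and $m \ge 1$, we call a turning point $i$ of $\nabla^m a$ \emph{proper} if
\[
 \nabla^{m - 1} a(i) \, \nabla^m a(i) > 0 .
\]
Thus, proper turning points correspond to positive local maxima and negative local minima of $\nabla^{m - 1} a$. Improper ones are the discrete version of Fourier's critical points; see~\cite{kk} for the latter notion.

\begin{lemma}\label{lem:rolle}
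Let $a$ be a nonzero nonnegative sequence which converges to zero at $\pm\infty$. Then $S(\nabla^m a) \ge m$ for all $m$. If $S(\nabla^n a) \le n$, then $a$ is bell-shaped up to order $n$, and for $m = 1, \ldots, n$ the first block of $\nabla^m a$ is positive and all its turning points are proper.
\end{lemma}

\begin{proof}
Let $b = \nabla^{m - 1} a$. If $b$ has $r$ terms of alternating signs, then $\nabla b$ has $r + 1$ such terms, because $b$ vanishes at $\pm\infty$. Hence, $S(\nabla^m a) \ge S(\nabla^{m - 1} a) + 1$, and the first two claims follow. Since $b$ is the sequence of partial sums of $\nabla b$, the first blocks of these sequences have the same sign, which is therefore positive.

Finally, in each of the $m$ blocks of $b$ choose the first index at which $|b|$ is maximal. This is a proper turning point of $\nabla b$. As $\nabla b$ has only $m$ turning points, there are no others.
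\end{proof}

\subsection{Strict bell-shape}

We say that $a$ is \emph{strictly bell-shaped up to order $n$} if it is positive, it is bell-shaped up to order $n$, and for $m = 1, \ldots, n$,
\[
 \nabla^m a(j) = 0 \quad \text{implies} \quad \nabla^m a(j - 1) \, \nabla^m a(j + 1) < 0 .
\]
For $r \in (0, 1)$, let $w_r$ be the distribution on $\Z$ with $w_r(j)$ proportional to $r^{j^2}$.

\begin{lemma}\label{lem:strict}
If $a$ is bell-shaped up to order $n$, then $w_r * a$ is strictly bell-shaped up to order $n$.
\end{lemma}

\begin{proof}
Let $m \le n$ and $g = \nabla^m a$. For real $x$ put $y = r^{-2 x}$ and
\[
 E(x) = \sum_{i \in \Z} g(i) r^{(x - i)^2} = r^{x^2} \sum_{i \in \Z} g(i) r^{i^2} y^i .
\]
By Descartes's rule of signs, $E$ has at most $m$ real zeroes. (The usual proof applies to convergent Laurent series: multiply by $y^{-s}$, with $s$ between two blocks of $g$, differentiate, and use Rolle's theorem and induction.) The sequence $E(j)$ is a positive multiple of $\nabla^m (w_r * a)(j)$, so it changes sign at least $m$ times. Each gap between two of its blocks contains a zero of $E$. Hence, there are exactly $m$ gaps, each of them contains exactly one zero, and $E$ has no other zeroes.
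\end{proof}

\subsection{Weak bell-shape}
\label{sec:weak}

We denote by $G_\sigma$ the centred normal density with variance $\sigma^2$. If $\mu$ is a distribution and $f = \mu * G_\sigma$, then all derivatives of $f$ vanish at $\pm\infty$. By Rolle's theorem, $f$ is bell-shaped up to order $n$ as soon as $S(f^{(n)}) \le n$. It follows that weak bell-shape up to order $n$ is preserved by weak convergence of distributions. For $n = 1$ it is equivalent to unimodality, because convolution with $G_\sigma$ preserves unimodality~\cite{ibragimov}.

We will use the following observation. Suppose that continuous functions with at most $n$ sign changes converge in the sense of distributions to a continuous function $u$. Then $S(u) \le n$. Indeed: otherwise there are $n + 2$ nonnegative test functions, supported in consecutive disjoint intervals, whose integrals against $u$ alternate in sign, and the same would be true for some approximating function. The argument applies equally to discrete signed measures whose weights change sign at most $n$ times.

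In particular, suppose that $\mu$ is weakly bell-shaped up to order $n$ and has a $C^n$ density $f$. Then $S(f^{(m)}) \le m$ for $m \le n$. For $m < n$ the function $f^{(m)}$ is thus monotone near $\pm\infty$, and its limits there are zero, because $f$ is integrable. By Rolle's theorem, $f$ is bell-shaped up to order $n$.

\section{Iterated sums}
\label{sec:key}

Given a sequence $a$, an order $n \ge 1$ and an index $j$, we define
\begin{equation}\label{eq:H}
 H_j(q) = \sum_{i = 1}^q e_{n - 1}(q - i) \, \nabla^n a(j + 1 - i) , \qquad q = 1, 2, \ldots
\end{equation}
In words, we read $\nabla^n a$ backwards from $j$, and we take partial sums $n - 1$ times. Note that $H_j(1) = \nabla^n a(j)$. The following lemma is proved by a count in the spirit of the Budan--Fourier rule.

\begin{lemma}\label{lem:key}
Let $a$ be a nonnegative sequence which converges to zero at $-\infty$, and let $\nabla^n a(j) \ne 0$. Suppose that for $m = 1, \ldots, n$ every turning point $i < j$ of $\nabla^m a$ is proper. Then $H_j$ changes sign at most once. If $\nabla^{n - 1} a(j) \, \nabla^n a(j) > 0$, then $H_j$ does not change sign.
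\end{lemma}

\begin{proof}
\emph{Step 1.} For $m = 0, 1, \ldots, n$, let $N_m$ be the number of sign changes of $\nabla^m a$ restricted to $(-\infty, j]$. None of these restrictions is identically zero, because $\nabla^n a(j) \ne 0$. At the turning points of $\nabla^m a$ which are less than $j$, the terms of $\nabla^{m - 1} a$ alternate in sign. Therefore,
\begin{equation}\label{eq:N}
 N_0 = 0 , \qquad N_m \le N_{m - 1} + 1 .
\end{equation}
As in Lemma~\ref{lem:rolle}, the first block of each restriction is positive. The last block thus has sign $(-1)^{N_m}$, and
\begin{equation}\label{eq:parity}
 (-1)^{N_m} \nabla^m a(j) \ge 0 .
\end{equation}

\emph{Step 2.} Let $u(i) = \nabla^n a(j + 1 - i)$ for $i \ge 1$. We connect $u$ with $H_j$ by a chain of weighted summations. Put $h_0 = u$, and for $m = 1, \ldots, n - 1$ let
\[
 h_m(q) = \sum_{i = 1}^q i\rf{n - m - 1} \, \frac{(q - i + 1)\rf{m - 1}}{(q + n - m)\rf{m - 1}} \, u(i) , \qquad h_m(0) = 0 .
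\]
Then $h_{n - 1}(q)$ is a positive multiple of $H_j(q)$. Clearly, $h_1(q) - h_1(q - 1) = q\rf{n - 2} h_0(q)$. For $d, r \ge 1$ and $1 \le i \le q$, reduction to a common denominator gives
\[
 \frac{(q - i + 1)\rf{d}}{(q + r)\rf{d}} - \frac{(q - i)\rf{d}}{(q + r - 1)\rf{d}} = \frac{d \, (i + r - 1) \, (q - i + 1)\rf{d - 1}}{(q + r - 1)\rf{d + 1}} \, .
\]
With $d = m - 1$ and $r = n - m$, this shows that for $m = 2, \ldots, n - 1$,
\[
 h_m(q) - h_m(q - 1) = \frac{m - 1}{(q + n - m - 1)(q + n - m)} \, h_{m - 1}(q) .
\]
Thus, for every $m = 1, \ldots, n - 1$ the increments of $h_m$ are positive multiples of the terms of $h_{m - 1}$. In particular, $S(h_m) \le S(h_{m - 1})$, and all numbers $h_m(1)$ have the sign of $u(1)$, which is $(-1)^{N_n}$.

The fraction in the definition of $h_m(q)$ lies in $[0, 1]$, and it converges to $1$ as $q \to \infty$. The sequences $a, \nabla a, \ldots, \nabla^n a$ are nonnegative near $-\infty$, so by Tonelli's theorem the $(n - m)$-fold sum of $\nabla^n a$ from $-\infty$ to $j$ converges absolutely. By dominated convergence,
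\begin{equation}\label{eq:limit}
 \lim_{q \to \infty} h_m(q) = (n - m - 1)! \sum_{i = 1}^\infty e_{n - m}(i - 1) u(i) = (n - m - 1)! \, \nabla^m a(j) .
\end{equation}

\emph{Step 3.} We claim that $S(h_m) \le N_n - N_m$ for $m = 0, 1, \ldots, n - 1$. This is clear for $m = 0$. Suppose that the claim holds for $m - 1$, but not for $m$. By~\eqref{eq:N},
\[
 N_n - N_m + 1 \le S(h_m) \le S(h_{m - 1}) \le N_n - N_{m - 1} \le N_n - N_m + 1 ,
\]
so equality holds throughout. The last blocks of $h_m$ and $h_{m - 1}$ therefore both have sign $\eps = (-1)^{N_m + 1}$. Let $q_0$ be the last index with $\eps h_{m - 1}(q_0) < 0$, or $q_0 = 0$ if there is none. For $q \ge q_0$, the sequence $\eps h_m(q)$ is nondecreasing and not constant. By~\eqref{eq:parity} and~\eqref{eq:limit}, its limit is nonpositive. Hence, it is nonpositive for $q \ge q_0$ and negative at $q_0$. This means that the last block of $h_m$ has sign $-\eps$, a contradiction.

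We conclude that $S(H_j) \le N_n - N_{n - 1} \le 1$. If $\nabla^{n - 1} a(j) \, \nabla^n a(j) > 0$, then $N_n - N_{n - 1}$ is even by~\eqref{eq:parity}, and so $S(H_j) = 0$.
\end{proof}

\section{One-sided sequences}
\label{sec:one}

This section contains the core of the proof. No summability is needed here.

\begin{theorem}\label{thm:one}
Let $k(i)$, $i \ge 1$, be $n$-monotone. Define $a(j) = 0$ for $j < 0$ and
\begin{equation}\label{eq:gen}
 \sum_{j = 0}^\infty a(j) z^j = \exp \biggl( \sum_{i = 1}^\infty \frac{k(i)}{i} \, z^i \biggr) .
\end{equation}
Then $S(\nabla^n a) \le n$.
\end{theorem}

\begin{proof}
We divide the argument into seven steps.

\emph{Step 1.} Let $K_n$ be the class of sequences of the form
\begin{equation}\label{eq:class}
 k(i) = \alpha + \sum_{p = 1}^P \gamma_p \, e_n(p - i) , \qquad P \ge 1, \quad \alpha \ge 0, \quad \gamma_p \ge 0, \quad \gamma_1 > 0 .
\end{equation}
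By~\eqref{eq:mono}, these are exactly the eventually constant $n$-monotone sequences such that $(-\Delta)^n k(1) > 0$. Hence, $K_n \subseteq K_{n - 1}$ for $n \ge 2$. Also by~\eqref{eq:mono}, every $n$-monotone sequence is a pointwise limit of elements of $K_n$. Since $a(j)$ is a polynomial in $k(1), \ldots, k(j)$, it is enough to consider $k \in K_n$. In this case $a(j) > 0$ for all $j \ge 0$.

\emph{Step 2.} For $m \ge 1$ and $j \ge 0$, let $F(m, j)$ denote the following statement:
\[
 \text{if } \nabla^{m - 1} a(j) \, \nabla^m a(j) \le 0 , \text{ then } \nabla^{m - 1} a(j - 1) \, \nabla^m a(j + 1) < 0 .
\]
Informally, once $\nabla^{m - 1} a$ has started to move towards zero, it keeps moving in that direction. The statement $F(m, 0)$ is always true, because $\nabla^m a(0) = 1$ for all $m$. We record three consequences of the definition, writing $v = \nabla^{m - 1} a$.
\begin{enumerate}[label={\rm(\roman*)}]
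\item\label{it:proper} If $F(m, j)$ holds and $j$ is a turning point of $\nabla v$, then it is proper. Indeed: if, say, $\nabla v(j) > 0 \ge v(j)$, then $v(j - 1) < 0$, and so $\nabla v(j + 1) > 0$.
\item\label{it:before} If $j \ge 1$, $\nabla v(j) = 0$ and $F(m, j - 1)$ holds, then $v(j - 1) \nabla v(j - 1) > 0$.
\item\label{it:simple} If, in addition to the assumptions of~\ref{it:before}, $F(m, j)$ holds, then we have $\nabla v(j - 1) \nabla v(j + 1) < 0$.
\end{enumerate}
We will prove that for $k \in K_n$, the statement $F(m, j)$ holds for all $m \le n$ and $j \ge 0$. This is sufficient: by~\ref{it:proper} all turning points are then proper, and as in~\eqref{eq:N} we get $S(\nabla^m a) \le S(\nabla^{m - 1} a) + 1$ for $m \le n$.

We use induction with respect to $n$. Since $K_n \subseteq K_{n - 1}$, we may assume that $F(m, j)$ is known for all $m < n$, all $j$ and all $k \in K_n$. From now on we write
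\[
 b = \nabla^{n - 1} a , \qquad g = \nabla^n a .
\]
For $j \ge 0$ we have
\begin{equation}\label{eq:simple}
 b(j) = 0 \quad \text{implies} \quad b(j - 1) b(j + 1) < 0 .
\end{equation}
This follows from~\ref{it:simple} if $n \ge 2$, and it is vacuous if $n = 1$.

\emph{Step 3.} The generating function of $g$ is given by~\eqref{eq:gen} with $k(i) - n$ in place of $k(i)$. If $\alpha \ge n$, then $g(j) > 0$ and $b(j) > 0$ for all $j \ge 0$, and $F(n, j)$ is trivially true. In general, differentiation of the generating function gives
\begin{equation}\label{eq:rec}
 (j + 1) g(j + 1) = \sum_{i = 1}^\infty (k(i) - n) \, g(j + 1 - i) ,
\end{equation}
where only finitely many terms are nonzero. By~\eqref{eq:class}, with the notation of~\eqref{eq:H},
\begin{equation}\label{eq:rec1}
 (j + 1) g(j + 1) = \sum_{p = 1}^P \gamma_p \sum_{q = 1}^p H_j(q) - (n - \alpha) b(j) .
\end{equation}
We also have $k(i) - k(i + 1) = \sum_p \gamma_p e_{n - 1}(p - i)$. Subtracting from~\eqref{eq:rec} the same identity with $j - 1$ in place of $j$, we obtain
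\begin{equation}\label{eq:rec2}
 (j + 1) g(j + 1) = (j + k(1) - n) g(j) - \sum_{p = 1}^P \gamma_p H_{j - 1}(p) .
\end{equation}

\emph{Step 4.} We now start a second induction, with respect to $P$. Let $P = 1$ and $\alpha < n$. Then~\eqref{eq:rec1} reads
\[
 (j + 1) g(j + 1) = \gamma_1 g(j) - (n - \alpha) b(j) .
\]
Suppose that $b(j) g(j) \le 0$. By~\eqref{eq:simple}, $b(j)$ and $g(j)$ are not both zero. Thus, $g(j + 1)$ is nonzero and it has the sign of $g(j) - b(j) = -b(j - 1)$. This proves $F(n, j)$.

\emph{Step 5.} Let $P \ge 2$ and $\gamma_P > 0$, and suppose that the result is known for $P - 1$. For $\tau \in [0, 1]$ define
\[
 k_\tau(i) = k(i) + (1 - \tau) \gamma_P \bigl( e_n(P) - e_n(P - i) \bigr) .
\]
This sequence has the form~\eqref{eq:class}, with $\gamma_P$ replaced by $\tau \gamma_P$ and $\alpha$ replaced by $\alpha + (1 - \tau) \gamma_P e_n(P)$. Hence, $k_\tau \in K_n$, $k_1 = k$, and the result is known for $k_0$. Below $a$, $b$, $g$, $H_j$ and the coefficients in~\eqref{eq:rec1} and~\eqref{eq:rec2} refer to $k_\tau$. They are polynomials in $\tau$.

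Let us compute $\partial_\tau g(j + 1)$. We have $q e_n(q) = (q + n - 1) e_n(q - 1)$ and $(n - 1) e_n(l - 1) = l e_{n - 1}(l)$. With $l = q - i$, this gives, for $q, i \ge 1$,
\[
 \frac{e_n(q - i)}{e_n(q)} - \frac{e_n(q - 1 - i)}{e_n(q - 1)} = \frac{q e_n(l) - (q + n - 1) e_n(l - 1)}{q e_n(q)} = \frac{i \, e_{n - 1}(q - i)}{q e_n(q)} \, .
\]
Since $e_n(q - i) / e_n(q) \to 1$ as $q \to \infty$, summation over $q > P$ yields
\[
 \frac{e_n(P) - e_n(P - i)}{i} = e_n(P) \sum_{q = P + 1}^\infty \frac{e_{n - 1}(q - i)}{q e_n(q)} \, .
\]
Differentiating the generating function of $g$ with respect to $\tau$, we find that
\begin{equation}\label{eq:tau}
 \partial_\tau g(j + 1) = \sum_{i = 1}^{j + 1} \frac{\partial_\tau k_\tau(i)}{i} \, g(j + 1 - i) = -\gamma_P e_n(P) \sum_{q = P + 1}^\infty \frac{H_j(q)}{q e_n(q)} \, ,
\end{equation}
where $\gamma_P > 0$ is the coefficient of the original sequence $k$.

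\emph{Step 6.} By a final induction, with respect to $j$, we show that $F(n, j)$ holds for all $\tau \in [0, 1]$. Let $j \ge 1$, assume that this is true for all smaller indices, and suppose that $F(n, j)$ fails for some $\tau$. Failure means that
\begin{equation}\label{eq:fail}
 b(j) g(j) \le 0 \qquad \text{and} \qquad b(j - 1) g(j + 1) \ge 0 ,
\end{equation}
which is a closed condition. Let $\tau_0$ be the least value of $\tau$ for which it holds. Then $\tau_0 > 0$. Unless stated otherwise, everything below is evaluated at $\tau_0$. By~\ref{it:proper}, the assumption of Lemma~\ref{lem:key} on turning points is satisfied at $j$ and at $j - 1$.

If $b(j) = 0$, then $g(j + 1) = b(j + 1)$, and~\eqref{eq:fail} contradicts~\eqref{eq:simple}.

Suppose that $g(j) = 0$. By~\ref{it:before}, we have $b(j - 1) g(j - 1) > 0$. Lemma~\ref{lem:key} shows that $H_{j - 1}$ does not change sign, and $H_{j - 1}(1) = g(j - 1)$. Since $\gamma_1 > 0$, formula~\eqref{eq:rec2} implies that $g(j - 1) g(j + 1) < 0$. Thus, $b(j - 1) g(j + 1) < 0$, which again contradicts~\eqref{eq:fail}.

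It follows that $b(j) g(j) < 0$. Let $\eps$ be the sign of $g(j)$, so that $b(j)$ and $b(j - 1) = b(j) - g(j)$ have sign $-\eps$. These three signs are the same for $\tau$ slightly less than $\tau_0$, where $F(n, j)$ holds. Together with~\eqref{eq:fail}, this gives
\begin{equation}\label{eq:cross}
 \eps g(j + 1) > 0 \text{ for $\tau$ slightly less than $\tau_0$,} \qquad g(j + 1) = 0 \text{ for } \tau = \tau_0 .
\end{equation}

\emph{Step 7.} Since $F(n, j)$ fails, we have $\alpha < n$. By~\eqref{eq:rec1} and~\eqref{eq:cross},
\[
 \sum_{p = 1}^P \gamma_p \sum_{q = 1}^p \eps H_j(q) = (n - \alpha) \, \eps b(j) < 0 .
\]
Therefore, $\eps H_j(q) < 0$ for some $q \le P$. However, $\eps H_j(1) > 0$, and by Lemma~\ref{lem:key}, $H_j$ changes sign at most once. Hence, $\eps H_j(q) \le 0$ for all $q > P$.

At least one of these inequalities is strict. If $n \ge 2$, this is because $H_j(q) / e_{n - 1}(q)$ converges to $b(j)$ as $q \to \infty$. If $n = 1$, then $k_\tau(i)$ does not depend on $\tau$ for $i \le P$, while by~\eqref{eq:cross} $g(j + 1)$ does, and so $j + 1 > P$. In this case $b(j) = a(j) > 0$, so that $\eps = -1$, and $H_j(j + 1) = g(0) = 1$.

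By~\eqref{eq:tau}, we conclude that $\eps \, \partial_\tau g(j + 1) > 0$ at $\tau_0$. This contradicts~\eqref{eq:cross}, and all three inductions are complete.
\end{proof}

\section{Two-sided sequences}
\label{sec:two}

Here we prove the discrete part of Theorem~\ref{thm:diff} and the direct half of Theorem~\ref{thm:lattice}. We begin with a simple necessary condition. For unimodality on $\R$, the corresponding observation is due to Wolfe~\cite{wolfe78}.

\begin{lemma}\label{lem:small}
Let $a$ be an infinitely divisible distribution on $\Z$ with Lévy measure $\nu$. If $a^{*t}$ is bell-shaped up to order $n$ for all small $t > 0$, then $\nu(i)$ and $\nu(-i)$, $i \ge 1$, are $n$-monotone.
\end{lemma}

\begin{proof}
As $t \to 0^+$, we have $a^{*t} \to e_0$ and $t^{-1} a^{*t}(j) \to \nu(j)$ for $j \ne 0$. Let $m \le n$. For small $t$, the numbers $\nabla^m a^{*t}(j)$, $j = 0, 1, \ldots, m$, have signs $(-1)^j$. There are no further sign changes, so $(-1)^m \nabla^m a^{*t}(i + m) \ge 0$ for $i \ge 1$. After division by $t$, the limit of this inequality is $(-\Delta)^m \nu(i) \ge 0$. The other half-line is treated by symmetry.
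\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff} for sequences]
Denote the two distributions by $a_+$ and $a_-$. For $i \ge 1$, let $\nu_+(i)$ and $\nu_-(i)$ be the intensities of their jumps of size $i$ and $-i$, respectively.

\emph{Step 1.} By Lemma~\ref{lem:small}, $\nu_+$ and $\nu_-$ are $n$-monotone. Adding a small positive number to $\nu_\pm(1)$ amounts to convolution with a Poisson distribution or its mirror image, and so it preserves the assumptions. By Lemma~\ref{lem:rolle}, the conclusion is preserved by limits. We may thus assume that
\begin{equation}\label{eq:positive}
 (-\Delta)^n \nu_+(1) > 0 , \qquad (-\Delta)^n \nu_-(1) > 0 .
\end{equation}
Fix $r \in (0, 1)$, and for $(s, t) \in [0, 1]^2$ let
\[
 c_{s, t} = w_r * a_+^{*s} * a_-^{*t} .
\]
We will show that all these sequences are strictly bell-shaped up to order $n$. The theorem follows by taking $s = t = 1$ and letting $r \to 0^+$.

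By induction, we may assume that all sequences $c_{s, t}$ are strictly bell-shaped up to order $n - 1$; for $n = 1$ this only means that they are positive. Let $U$ be the set of those $(s, t)$ for which $c_{s, t}$ is strictly bell-shaped up to order $n$. By Lemma~\ref{lem:strict}, $U$ contains all points with $s = 0$ or $t = 0$. We write $g_{s, t} = \nabla^n c_{s, t}$.

\emph{Step 2.} We claim that there is $M$ such that for all $(s, t) \in [0, 1]^2$,
\begin{equation}\label{eq:tails}
 g_{s, t}(j) > 0 \text{ for } j \le -M , \qquad (-1)^n g_{s, t}(j) > 0 \text{ for } j \ge M .
\end{equation}
Given $s_0$, choose one index from each of the $n + 1$ blocks of $g_{s_0, 0}$. For $s$ close to $s_0$, the sequence $g_{s, 0}$ has the same signs at these indices. Since $(s, 0) \in U$, it follows that $(-1)^n g_{s, 0} > 0$ to the right of the last of them. By compactness, the second part of~\eqref{eq:tails} holds for $t = 0$ with some $M$. It extends to all $t$, because
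\[
 g_{s, t}(j) = \sum_{l = 0}^\infty a_-^{*t}(-l) \, g_{s, 0}(j + l) .
\]
The first part is proved in the same way, starting from $g_{0, t}$.

By~\eqref{eq:tails}, membership in $U$ depends on finitely many terms of $g_{s, t}$. Small perturbations of these terms do not affect it, since a zero term lies between terms of opposite signs. Hence, $U$ is relatively open in $[0, 1]^2$.

\emph{Step 3.} Suppose that $U \ne [0, 1]^2$, and choose $(s, t) \notin U$ with $s + t$ minimal. Then $s, t > 0$. Write $g = g_{s, t}$ and $b = \nabla^{n - 1} c_{s, t}$. As $(s, t)$ is a limit of points of $U$, the sequence $c_{s, t}$ is bell-shaped up to order $n$, but not strictly. Thus, there are $x \le y$ such that
\[
 g(x) = g(x + 1) = \ldots = g(y) = 0 , \qquad g(x - 1) \ne 0 , \qquad g(y + 1) \ne 0 ,
\]
and either $x < y$ or $g(x - 1) g(y + 1) > 0$. The terms $b(x - 1), \ldots, b(y)$ have a common value $\beta$. By the induction hypothesis, $b$ does not have two consecutive zeroes, so $\beta \ne 0$. Let $u = \beta g$. For $x \le z \le y$ we have $g(z) = 0$, and therefore
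\[
 A(z) := \beta \, \partial_s g_{s, t}(z) = \sum_{i = 1}^\infty \nu_+(i) u(z - i) , \qquad
 B(z) := -\beta \, \partial_t g_{s, t}(z) = -\sum_{i = 1}^\infty \nu_-(i) u(z + i) .
\]

\emph{Step 4.} We claim that:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:A} if $u(x - 1) > 0$, then $A(x) > 0$, $A(y) \ge 0$, and $A(x) > A(y)$ when $x < y$;
\item\label{it:B} if $u(y + 1) < 0$, then $B(y) > 0$, $B(x) \ge 0$, and $B(y) > B(x)$ when $x < y$.
\end{enumerate}
In~\ref{it:A} the assumption reads $b(x - 1) g(x - 1) > 0$. By Lemmas~\ref{lem:rolle} and~\ref{lem:key}, applied to $c_{s, t}$, we have $\beta H_{x - 1}(q) \ge 0$ for all $q$, with strict inequality for $q = 1$. Formula~\eqref{eq:mono} with $m = n - 1$ gives
\[
 A(z) = \sum_{i = 1}^\infty \nu_+(i + z - x) u(x - i) = \sum_{q = 1}^\infty (-\Delta)^{n - 1} \nu_+(q + z - x) \, \beta H_{x - 1}(q) .
\]
Here Fubini's theorem applies because $\nu_+$ is summable and $u$ is bounded. The sequence $(-\Delta)^{n - 1} \nu_+$ is nonnegative and nonincreasing, and by~\eqref{eq:positive} its first term is greater than the second one. This proves~\ref{it:A}.

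Claim~\ref{it:B} is claim~\ref{it:A} for the mirror image $\check{c}(j) = c_{s, t}(-j)$. Indeed: we have $\nabla^m \check{c}(j) = (-1)^m \nabla^m c_{s, t}(m - j)$, so reflection exchanges $\nu_+$ and $\nu_-$, and it replaces $x$, $y$ and $u(j)$ by $n - y$, $n - x$ and $-u(n - j)$.

\emph{Step 5.} There are four possibilities for the signs of $u(x - 1)$ and $u(y + 1)$. If $u(x - 1) < 0 < u(y + 1)$, then $x - 1$ is an improper turning point of $g$, contrary to Lemma~\ref{lem:rolle}. In the other three cases we move $(s, t)$ slightly so that $s + t$ decreases, keeping the constant $\beta$ fixed.

If both numbers are positive, we decrease $s$. By~\ref{it:A}, $u(x)$ becomes negative. If both are negative, we decrease $t$. By~\ref{it:B}, $u(y)$ becomes positive.

If $u(x - 1) > 0 > u(y + 1)$, then $x < y$, and by~\ref{it:A} and~\ref{it:B},
\[
 D = A(x) B(y) - A(y) B(x) > 0 .
\]
We decrease $s$ at rate $B(x) + B(y)$ and $t$ at rate $A(x) + A(y)$. The corresponding derivative of $u(z)$ is
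\[
 -(B(x) + B(y)) A(z) + (A(x) + A(y)) B(z) ,
\]
which equals $-D$ for $z = x$ and $D$ for $z = y$. Thus, the signs of $u$ at $x - 1, x, y, y + 1$ become $+, -, +, -$.

In each of the three cases two new sign changes appear, while the original $n$ sign changes persist. We obtain a point outside $U$ with a smaller value of $s + t$, a contradiction.
\end{proof}

\begin{proof}[Proof of the direct half of Theorem~\ref{thm:lattice}]
Assume~\ref{thm:lattice:a}, and write $a = a_+ * a_-$, separating positive and negative jumps. Up to a constant factor, $a_+^{*t}$ is given by~\eqref{eq:gen} with $t k(i)$ in place of $k(i)$. By Theorem~\ref{thm:one} and Lemma~\ref{lem:rolle}, it is bell-shaped up to order $n$. By symmetry, so is $a_-^{*t}$, and by Theorem~\ref{thm:diff}, so is $a$.

The negative binomial distribution $(1 - p)^\alpha e_\alpha(j) p^j$, where $\alpha > 0$ and $p \in (0, 1)$, corresponds to the completely monotone sequence $k(i) = \alpha p^i$. Hence, each distribution in~\ref{thm:lattice:b} again satisfies~\ref{thm:lattice:a}, and~\ref{thm:lattice:b} follows.
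\end{proof}

\section{Distributions on the real line}
\label{sec:line}

\begin{lemma}\label{lem:limit}
For $h > 0$, let $Y_h$ be an integer-valued random variable whose distribution is bell-shaped up to order $n$, and let $d_h \in \R$. If $h Y_h + d_h$ converges in law to $\mu$ as $h \to 0^+$, then $\mu$ is weakly bell-shaped up to order $n$.
\end{lemma}

\begin{proof}
Fix $\sigma > 0$. Add to $Y_h$ the difference of two independent Poisson variables with mean $\sigma^2 / (2 h^2)$, and let $a_h$ be the distribution of the sum. Then $S(\nabla^n a_h) \le n$, and the measures $\sum_j a_h(j) \delta_{h j + d_h}$ converge weakly to the distribution with density $f = \mu * G_\sigma$. Summation by parts shows that $h^{-n} \sum_j \nabla^n a_h(j) \delta_{h j + d_h}$ converges to $f^{(n)}$ in the sense of distributions. By Section~\ref{sec:weak}, $S(f^{(n)}) \le n$.
\end{proof}

\begin{proof}[Proof of the direct half of Theorem~\ref{thm:main}]
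Assume~\ref{thm:main:a}, and choose $k(x)$ and $k(-x)$ to be right-continuous in $x > 0$. We have $\int e^{-\ii \xi x} \mu(dx) = e^{-\Psi(\xi)}$, where
\[
 \Psi(\xi) = \ii d \xi + \frac{v \xi^2}{2} + \int_{\R} \chi_\xi(x) \, \frac{k(x)}{|x|} \, dx , \qquad \chi_\xi(x) = 1 - e^{-\ii \xi x} - \ii \xi \sin x ,
\]
with $d \in \R$ and $v \ge 0$. For $j \ne 0$ let
\[
 k_h(j) = k(h j) + \frac{v}{2 h^2} \, \ind_{\{-1, 1\}}(j) .
\]
The sequences $k_h(j)$ and $k_h(-j)$ are $n$-monotone, and $k_h(j) / |j|$ is summable. Let $Y_h$ be infinitely divisible on $\Z$ with this Lévy measure. By Theorem~\ref{thm:lattice}, its distribution is bell-shaped up to order $n$. For a suitable $d_h$, the characteristic exponent of $h Y_h + d_h$ is
\[
 \ii d \xi + \frac{v (1 - \cos(h \xi))}{h^2} + h \sum_{j \ne 0} \chi_\xi(h j) \, \frac{k(h j)}{|h j|} \, .
\]
We have $|\chi_\xi(x)| \le C_\xi \min\{1, x^2\}$. The terms with $j = \pm 1$ tend to zero as $h \to 0^+$, because $h^2 k(\pm h) \le 2 \int_0^h x k(\pm x) dx$. For $j \ge 2$ and $h (j - 1) < x \le h j$ we have
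\[
 |\chi_\xi(\pm h j)| \, \frac{k(\pm h j)}{h j} \le 4 C_\xi \min\{1, x^2\} \, \frac{k(\pm x)}{x} \, .
\]
Since $k$ is continuous almost everywhere, the exponents converge to $\Psi(\xi)$ by dominated convergence. Lemma~\ref{lem:limit} shows that $\mu$ is weakly bell-shaped up to order $n$.

A gamma distribution corresponds to $k(x) = \alpha e^{-\lambda x} \ind_{(0, \infty)}(x)$. Thus, each distribution in~\ref{thm:main:b} satisfies~\ref{thm:main:a}, and~\ref{thm:main:b} follows.
\end{proof}

The next proof uses the familiar discretisation by Poisson mixtures.

\begin{proof}[Proof of Theorem~\ref{thm:diff} on the real line]
After shifting $\mu_+$ by $1$ and $\mu_-$ by $-1$, we may assume that $\mu_+^{*t}$ is the law of a subordinator $X_t \ge t$, and similarly for the mirror image of $\mu_-^{*t}$. Let $N$ be an independent Poisson process with unit rate. Then $N(X_t / h)$ is an integer-valued Lévy process, and $h N(X_1 / h) \to X_1$ in probability as $h \to 0^+$.

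Fix $t \in (0, 1]$, and let $p_j(y) = e^{-y} y^j / j!$ for $j \ge 0$ and $p_j = 0$ for $j < 0$. The distribution of $N(X_t / h)$ is $a(j) = \ex p_j(X_t / h)$, and $p_j' = p_{j - 1} - p_j$. Put $f_\sigma = \mu_+^{*t} * G_\sigma$. Since $X_t \ge t$, the values of $f_\sigma$ and its derivatives at $0$ tend to zero as $\sigma \to 0^+$. Integration by parts gives
\[
 \lim_{\sigma \to 0^+} \int_0^\infty p_j(x / h) f_\sigma^{(n)}(x) dx = h^{-n} \nabla^n a(j) .
\]
The kernel $x^j$, where $x > 0$, is totally positive, and hence variation diminishing; see Chapter~5 in~\cite{karlin}. Thus, $S(\nabla^n a) \le n$. The same construction applies to $\mu_-$. It remains to use the result for sequences and Lemma~\ref{lem:limit}.
\end{proof}

\section{Converse implications}
\label{sec:converse}

In both settings we test condition~(b) with $t$ small and with a very spread out factor whose shape parameter is $1 - c t$. This compares the Lévy measure with $c / x$ for every $c > 0$.

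\begin{proof}[Proof of the implication \ref{thm:lattice:b}$\implies$\ref{thm:lattice:a} in Theorem~\ref{thm:lattice}]
By symmetry, it is enough to show that $(-\Delta)^m k(i) \ge 0$ for $1 \le m \le n$ and $i \ge 1$. Negative binomial distributions converge to $e_0$ as $p \to 0^+$, so $a^{*t}$ is bell-shaped up to order $n$. By Lemma~\ref{lem:small},
\[
 \ph(i) = \frac{i\rf{m}}{(m - 1)!} \, (-\Delta)^{m - 1} \nu(i) \ge 0 .
\]
Since $k(i) = i \nu(i)$, we have
\begin{align*}
 (-\Delta)^m k(i) & = i (-\Delta)^{m - 1} \nu(i) - (i + m) (-\Delta)^{m - 1} \nu(i + 1) \\
 & = \frac{(m - 1)!}{(i + 1)\rf{m - 1}} \, (\ph(i) - \ph(i + 1)) .
\end{align*}
It thus remains to prove that $\ph$ is nonincreasing.

Let $c > 0$, $0 < t < 1 / c$ and $\alpha = 1 - c t$. We use~\ref{thm:lattice:b} with $b(j) = (1 - p)^\alpha e_\alpha(j) p^j$, divide by $(1 - p)^\alpha$ and let $p \to 1^-$. As $e_\alpha$ is bounded, we find that
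\[
 u_t = \nabla^m (e_\alpha * a^{*t}) = \nabla^{m - 1} (e_{-c t} * a^{*t})
\]
changes sign at most $m$ times. For $j \ge 1$ we have $|e_{-c t}(j)| \le c t$, and $t^{-1} e_{-c t}(j) \to -c / j$ as $t \to 0^+$. Furthermore, $a^{*t} = e_0 + O(t)$ in $\ell^1$. Hence, $e_{-c t} * a^{*t} \to e_0$ pointwise, and $t^{-1} (e_{-c t} * a^{*t})(j) \to \nu(j) - c / j$ for $j \ge 1$. It follows that for small $t$ the numbers $u_t(j)$, $j = 0, \ldots, m - 1$, have signs $(-1)^j$, and that for $i \ge 1$,
\[
 \lim_{t \to 0^+} \frac{(-1)^{m - 1} u_t(i + m - 1)}{t} = \frac{(m - 1)!}{i\rf{m}} \, (\ph(i) - c) .
\]
If we had $\ph(i) < \ph(i + 1)$, then for $c$ between these numbers and small $t$ the sequence $u_t$ would change sign at least $m + 1$ times.
\end{proof}

\begin{proof}[Proof of the implication \ref{thm:main:b}$\implies$\ref{thm:main:a} in Theorem~\ref{thm:main}]
Let $\Psi$ and $\nu$ be the characteristic exponent and the Lévy measure of $\mu$. Again we only consider the positive half-line, where derivatives of $\nu$ are understood in the sense of distributions.

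\emph{Step 1.} This step applies to every infinitely divisible $\mu$. Let $m \ge 1$, $c \ge 0$, $t \in (0, 1)$ and $\sigma = t^{1/4}$, and let $u_t$ be the function with Fourier transform
\[
 (\ii \xi)^{m - 1 + c t} \exp(-t \Psi(\xi) - \sigma^2 \xi^2 / 2) .
\]
We have $\operatorname{Re} \Psi \ge 0$, $|\Psi(\xi)| \le C (1 + \xi^2)$ and $\sigma^{c t} \to 1$ as $t \to 0^+$. By Fourier inversion and dominated convergence, $\sigma^m u_t(\sigma x) \to G_1^{(m - 1)}(x)$. Therefore, for small $t$, the function $u_t$ takes values of alternating signs at $m$ points of size $O(\sigma)$, and the last of these signs is $(-1)^{m - 1}$.

Next, $t^{-1} ((\ii \xi)^{c t} e^{-t \Psi(\xi)} - 1)$ converges to $c \log(\ii \xi) - \Psi(\xi)$, and it is bounded by $(c |\log(\ii \xi)| + |\Psi(\xi)|) (1 + |\xi|)^c$. On $(0, \infty)$, the inverse Fourier transforms of $-\Psi(\xi)$ and $\log(\ii \xi)$ are $\nu$ and $-1 / x$, while $t^{-1} G_\sigma^{(m - 1)}$ converges to zero locally uniformly. Hence, in the sense of distributions on $(0, \infty)$,
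\begin{equation}\label{eq:small}
 \lim_{t \to 0^+} \frac{(-1)^{m - 1} u_t}{t} = \frac{(m - 1)!}{x^m} \, (\ph - c) , \qquad \text{where } \ph = \frac{(-1)^{m - 1} x^m \nu^{(m - 1)}}{(m - 1)!} \, .
\end{equation}

For $c = 0$ we have $u_t = (\mu^{*t} * G_\sigma)^{(m - 1)}$. If this function changes sign only $m - 1$ times, then all sign changes are those found near the origin. Writing $l = m - 1$, we conclude that
\begin{equation}\label{eq:necessary}
 \begin{gathered}
 \text{if $\mu^{*t}$ is weakly bell-shaped up to order $l$ along a sequence $t \to 0^+$,} \\
 \text{then $(-1)^l \nu^{(l)} \ge 0$ on $(0, \infty)$.}
 \end{gathered}
\end{equation}

\emph{Step 2.} Assume~\ref{thm:main:b}, and let $1 \le m \le n$. Since $\mu^{*t}$ is a weak limit of the distributions in~\ref{thm:main:b}, we have $\ph \ge 0$ by~\eqref{eq:necessary}. Let $c > 0$ and $t < 1 / c$, and let $\gamma_\lambda$ be the gamma distribution with shape $\alpha = 1 - c t$ and rate $\lambda$. Its Fourier transform is $\lambda^\alpha (\lambda + \ii \xi)^{-\alpha}$. By dominated convergence, $u_t$ is the pointwise limit of $\lambda^{-\alpha} (\mu^{*t} * \gamma_\lambda * G_\sigma)^{(m)}$ as $\lambda \to 0^+$. Thus, $S(u_t) \le m$.

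Let $\psi_1$ and $\psi_2$ be nonnegative test functions on $(0, \infty)$ with integral $1$, such that the support of $\psi_1$ lies to the left of the support of $\psi_2$. Suppose that $\langle \ph, \psi_1 \rangle < \langle \ph, \psi_2 \rangle$, and choose $c$ between these numbers. Testing~\eqref{eq:small} against $x^m \psi_1$ and $x^m \psi_2$, we find two sign changes of $u_t$ in addition to the $m - 1$ near the origin. This is impossible, so $\langle \ph, \psi_1 \rangle \ge \langle \ph, \psi_2 \rangle$.

Given $h > 0$, every nonnegative test function $\psi$ is a finite sum of nonnegative test functions with supports of diameter less than $h$. Therefore, $\langle \ph, \psi \rangle \ge \langle \ph, \psi(\cdot - h) \rangle$, and so $\ph' \le 0$. With $k = x \nu$ we have $(x^m \nu^{(m - 1)})' = x^{m - 1} k^{(m)}$, and hence $(-1)^m k^{(m)} \ge 0$. The case $m = 1$ shows that the nonnegative measure $k$ is given by a nonincreasing function, and this function is $n$-monotone.
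\end{proof}

\section{Examples}
\label{sec:examples}

We begin with multiply self-decomposable distributions.

\begin{proof}[Proof of Corollary~\ref{cor:urbanik}]
We check by induction that $n$ times self-decomposable distributions satisfy condition~\ref{thm:main:a} of Theorem~\ref{thm:main}. For $n = 1$ this is Corollary~15.11 in~\cite{sato}. If $X$ corresponds to the function $k(x)$, then $Y_c$ corresponds to $k(x) - k(x / c)$, and so the latter function is $(n - 1)$-monotone on $(0, \infty)$. We divide by $1 - c$ and let $c \to 1^-$ to see that $-x k'(x)$ is $(n - 1)$-monotone. Since $1 / x$ is completely monotone, the Leibniz rule shows that $-k'$ is $(n - 1)$-monotone, as desired. The negative half-line is treated in the same way.

For the second claim, let $k(x) = \theta (\log(1 / x))^{n - 1} \ind_{(0, 1)}(x)$ with $\theta > 0$. For $n = 1$ this gives the generalised Dickman distribution. The function $K(y) = k(e^y)$ is $n$-monotone on $\R$, and this property implies that $K(y) - K(y + h)$ is $(n - 1)$-monotone for every $h > 0$. By induction, the distribution is $n$ times self-decomposable. However, the derivative of order $n - 1$ of $\nu(x) = k(x) / x$ has a jump at $1$, and so $\nu^{(n + 1)}$ is not a measure. By~\eqref{eq:necessary}, for all small $\theta$ the distribution is not weakly bell-shaped up to order $n + 1$.
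\end{proof}

If $k(x)$ and $k(-x)$ are completely monotone, then Theorem~\ref{thm:main} applies with every $n$. We recover the result of~\cite{kwasnicki} that extended generalised gamma convolutions, in the sense of~\cite{bondesson}, are weakly bell-shaped. This includes stable distributions, for which $k(\pm x) = c_\pm x^{-\alpha}$ with $\alpha \in (0, 2)$ and $c_\pm \ge 0$ not both zero.

Suppose that the jumps of a stable distribution are cut off smoothly, so that
\[
 k(\pm x) = c_\pm x^{-\alpha} (1 - x)^{n - 1} \ind_{(0, 1)}(x) , \qquad x > 0 .
\]
The density is still smooth, but by~\cite{ks} it is not bell-shaped. A product of $n$-monotone functions is $n$-monotone, so this density is nevertheless bell-shaped up to order $n$.

Consider the stationary distribution of the Ornstein--Uhlenbeck process $dX_t = -X_t \, dt + dZ_t$, where $Z_t$ is a Lévy process with a finite logarithmic moment. Here $k(x)$ and $k(-x)$ are the tails of the Lévy measure of $Z_t$; see Theorem~17.5 in~\cite{sato}. If the jumps of $Z_t$ have a density which decreases away from the origin on both sides, then $k$ is convex on both half-lines. Thus, the stationary density, if it is of class $C^2$, changes convexity exactly twice. Each further order of monotonicity of the jump density controls one more derivative.

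The Hermite distribution is the law of $N_1 + 2 N_2$, where $N_1$ and $N_2$ are independent Poisson variables with means $\lambda_1$ and $\lambda_2$. It corresponds to $k = (\lambda_1, 2 \lambda_2, 0, 0, \ldots)$. By Theorem~\ref{thm:lattice}, it is bell-shaped up to order $n$ whenever $\lambda_1 \ge 2 n \lambda_2$.

Finally, give a permutation the weight $\prod_C k(|C|)$, where the product runs over its cycles. By the exponential formula, the average weight of a permutation of $j$ elements is the number $a(j)$ in~\eqref{eq:gen}. Theorem~\ref{thm:one} says that for $n$-monotone cycle weights, the $n$th iterated difference of this sequence changes sign at most $n$ times.

\end{document}
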